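\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},noitemsep}

\newtheoremstyle{para}{9pt}{9pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2}.\thmnote{ #3.}}
\newtheoremstyle{thm}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnumber{#2}. \thmname{#1}.}
\theoremstyle{para}
\newtheorem{para}{}[subsection]
\theoremstyle{thm}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
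\newcommand{\B}{\mathrm{B}}
\newcommand{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}

\title{Reconstructing categories from their moduli stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donaldson--Thomas invariants and Hall algebras are usually built from the moduli stack of objects of a category. We show that in characteristic zero, the category can be built from the stack. Our input is a \emph{linear moduli stack} in the sense of Bu, Halpern-Leistner, Ibáñez Núñez and Kinjo: an algebraic stack with a direct sum operation and scalar automorphisms, whose graded points are the direct sum decompositions. Not every such stack comes from a category, and we prove that the only obstruction is the presence of disconnected stabilizers.

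The \emph{linearity theorem} states that a linear moduli stack with connected stabilizers underlies a unique stack of linear categories. The \emph{reconstruction theorem} states that a derived linear moduli stack with connected stabilizers has a canonical formally étale embedding into the moduli of objects of a single dg-category, and that its truncation has such an embedding into the moduli of objects of an abelian category. This is a converse to the constructions of Toën--Vaquié and Artin--Zhang.

As applications, we show that the filtered points of such a derived stack are filtrations by subobjects, and that its points form an abelian category as soon as it is $\Theta$-reductive.
\end{abstract}

\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

\begin{para}[Overview]
An abelian category has a moduli stack of objects, by Artin and Zhang~\cite{AZ}, and so does a dg-category, by Toën and Vaquié~\cite{TV}. These stacks are the traditional setting of Donaldson--Thomas theory. Passing from a category to its moduli stack discards all non-invertible morphisms, and recent work has shown how little of the category is needed afterwards. Bu, Halpern-Leistner, Ibáñez Núñez and Kinjo~\cite{BHIK} develop the combinatorics of enumerative geometry for arbitrary algebraic stacks. To say what the `linear case' of their theory is, they introduce \emph{linear moduli stacks} \cite[\S7.1]{BHIK}, building on Kinjo, Park and Safronov~\cite{KPS}. The axioms mention no category, but they suffice to construct stacks of flags and associative Hall algebras.

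This leaves open whether the linear case is really the case of categories. Given such a stack, is there a category whose objects it parametrizes? This is a recognition problem of Tannakian type. The category is not assumed to exist, and its morphisms, their composition, and its $\Ext$ groups must all be extracted from the geometry of the stack.

The purpose of this paper is to answer this question. We find that a category exists precisely when the stabilizer groups are connected.
\end{para}

\begin{para}[Linear moduli stacks]
Roughly speaking, a linear moduli stack is an algebraic stack~$\X$ with a commutative operation~$\oplus$ and an action of~$\Gm$ on every point, such that any other action of~$\Gm$ on a point~$x$ comes from a unique decomposition $x \simeq \bigoplus_{n \in \mathbb{Z}} x_n$. The definition is recalled in \S\ref{para-def}. Some such structure is needed to recover a category, since components of the moduli stacks of two quivers can be isomorphic while having different Donaldson--Thomas invariants \cite[\S1.1.5]{BIK}.

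The basic example is $\coprod_n \B\GL(n)$. However, the stack
\[
\coprod_{n \geq 0} \B(\Gm^n \rtimes S_n)
\]
also satisfies the axioms. It does not come from a linear category, because the unit group of a finite-dimensional algebra is connected.
\end{para}

\begin{para}[The linearity theorem]
Our first main result, Theorem~\ref{thm-linearity}, shows that nothing else can go wrong. If~$\X$ has connected stabilizers, then $\X(R)$ is the groupoid of isomorphisms in an additive $R$-linear category, naturally in the ring~$R$, and this stack of categories is unique.

The construction is suggested by matrices. A morphism $f \colon x \to y$ should be the same as an automorphism $\bigl(\begin{smallmatrix} 1 & 0 \\ f & 1 \end{smallmatrix}\bigr)$ of $x \oplus y$, and such automorphisms can be recognized using the $\Gm$-action. Composition is then a commutator in $\Aut(x \oplus y \oplus z)$. The delicate point is the existence of identity morphisms in families, since the automorphism groups are not flat. We obtain them from a rigidity property of the symmetry of $x \oplus x$.
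\end{para}

\begin{para}[The reconstruction theorem]
A stack of categories is weaker than a single category whose families of objects are the points of~$\X$. The category of $K$-points, where~$K$ is the base field, cannot serve this purpose: for torsion sheaves on a smooth curve, it knows only the cardinality of the set of points of the curve.

For a \emph{derived} linear moduli stack~$\X$, we define a dg-category~$\cD$ of \emph{additive sheaves}. These are quasi-coherent complexes~$F$ on~$\X$ of weight~$-1$, with coherent identifications
\[
F(y \oplus y') \simeq F(y) \oplus F(y') \ .
\]
For example, if~$\X$ parametrizes finite-dimensional modules over an algebra~$\Lambda$, then any $\Lambda$-module~$W$ gives an additive sheaf $y \mapsto y^\vee \otimes^{\mathrm L}_\Lambda W$. In general, a point~$x$ gives an additive sheaf~$Q_x$, whose fibre at~$y$ is a weight space of the shifted cotangent complex at $x \oplus y$.

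Our second main result, Theorem~\ref{thm-reconstruction}, states that if~$\X$ has connected stabilizers, then
\[
\X \longrightarrow \cM_{\cD} \ , \qquad x \longmapsto Q_x
\]
is a formally étale monomorphism to the moduli of objects of~$\cD$. In other words, $\X$ parametrizes a class of objects of~$\cD$, with all their isomorphisms and all their infinitesimal deformations. Theorem~\ref{thm-abelian} gives the same statement for the classical truncation of~$\X$ and an abelian category~$\cA$, the heart of a natural t-structure on~$\cD$.

The main step is a Yoneda lemma for additive sheaves, Proposition~\ref{prop-yoneda}. Its proof uses the Atiyah class in place of composition of morphisms, so that we never need to construct a homotopy coherent composition law by hand.
\end{para}

\begin{para}[Filtrations and Hall algebras]
In \S\ref{sec-applications}, we compare the intrinsic notions of \cite{BHIK,HL} with those of the category~$\cA$. Theorem~\ref{thm-filt} identifies maps $\mathbb{A}^1/\Gm \to \X$ with filtrations by subobjects. In particular, the points of~$\X$ are closed under extensions in~$\cA$, and the Hall algebras of~$\X$ constructed in~\cite{BHIK} are Hall algebras of an exact category. Theorem~\ref{thm-theta} shows that this exact category is abelian if~$\X$ is $\Theta$-reductive.
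\end{para}

\begin{para}[Related work]
Joyce \cite[\S7]{Joyce} and Behrend and Ronagh~\cite{BR} take a stack of linear categories as part of their input data. The linearity theorem produces such a stack from the axioms of~\cite{BHIK}.

The idea of recovering a multiplication from commutators of root subgroups is classical. It underlies the coordinatization of root graded Lie algebras by Berman and Moody~\cite{BM}, and of root graded groups by Shi~\cite{Shi}, Voronetsky~\cite{Vor} and Wiedemann~\cite{Wie}. Those works assume the root grading, along with Weyl elements or a substitute for them. Here both have to be proved, over an arbitrary base ring. That the walls of a linear moduli stack lie in the braid arrangement was observed in \cite[\S7.1.4]{BHIK}.

The interpretation of the Atiyah class as an action of the shifted tangent complex is due to Kapranov~\cite{Kap}, and to Hennion~\cite{Hen} for derived stacks. One categorical level lower, Monier~\cite{Mon} recovers a complex from its total space with the scaling action.
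\end{para}

\begin{para}[Scope]
The linearity theorem applies to classical linear moduli stacks with no further structure. The results of \S\S\ref{sec-additive}--\ref{sec-applications} use a derived structure satisfying the same axioms. This is automatic for smooth stacks, and is the natural setting for Donaldson--Thomas theory. We do not know whether every singular classical linear moduli stack with connected stabilizers embeds into the moduli of objects of an abelian category.

The categories~$\cD$ and~$\cA$ are presentable, and we claim no further finiteness properties for them. We also do not claim that the embeddings are open. Openness already fails for finite-dimensional $K[u]$-modules among all $K[u]$-modules, as the flat family $K[t,u]/(tu-1)$ over $K[t]$ shows.
\end{para}

\begin{para}[Conventions]
We work over an algebraically closed field~$K$ of characteristic zero.
\begin{itemize}[noitemsep]
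\item An \emph{algebra} is a connective commutative dg-algebra over~$K$. Ordinary commutative algebras are called \emph{discrete}. We write $\Mod_A$ for the stable $\infty$-category of $A$-modules, and treat dg-categories as $K$-linear stable $\infty$-categories.
\item As in~\cite{BHIK}, algebraic stacks are quasi-separated and locally of finite type, with affine stabilizers and separated inertia. Derived algebraic stacks are locally almost of finite presentation, with classical truncation of this kind.
\item A stack has \emph{connected stabilizers} if $\Aut(x)$ is connected for every $K$-point~$x$ of its classical truncation.
\item Commutators are $[g,h] = ghg^{-1}h^{-1}$.
\end{itemize}
\end{para}

\section{Linear moduli stacks}

\subsection{Definitions}

\begin{para}[Linear moduli stacks]
\label{para-def}
Following \cite[\S7.1.2]{BHIK}, consider an algebraic stack~$\X$ with a commutative monoid structure~$\oplus$, whose unit~$0$ is an open and closed immersion, and with a compatible action of~$\B\Gm$. The action gives homomorphisms $\sigma_x \colon \Gm \to \Aut(x)$, natural in~$x$, with $\sigma_{x \oplus y} = \sigma_x \oplus \sigma_y$. There is a morphism
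\begin{equation}
\label{eq-grad}
\coprod_{\gamma \colon \mathbb{Z} \to \pi_0(\X)} \ \prod_{\gamma(n) \neq 0} \X_{\gamma(n)} \longrightarrow \Grad(\X) = \Map(\B\Gm, \X) \ ,
\end{equation}
where~$\gamma$ runs over maps with finite support, sending $(x_n)$ to $\bigoplus x_n$ with the action $t \mapsto \bigoplus \sigma_{x_n}(t^n)$. The stack~$\X$ is a \emph{linear moduli stack} if this is an isomorphism.

By iteration, the same holds for any split torus~$T$ in place of~$\Gm$. We use this in the following form, for a discrete algebra~$R$.
\begin{itemize}
\item[(G)] Locally on $\Spec R$, every object of $\X(R)$ with a $T$-action is a finite sum $\bigoplus_\chi x_\chi$ over characters of~$T$, where~$t$ acts on~$x_\chi$ by $\sigma(\chi(t))$. An equivariant isomorphism between two such sums is uniquely a sum of isomorphisms $x_\chi \simeq x'_\chi$.
\end{itemize}
\end{para}

\begin{para}[Derived linear moduli stacks]
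A \emph{derived linear moduli stack} is defined in the same way, with~$\X$ a derived algebraic stack and with the derived mapping stack in~\eqref{eq-grad}. Its classical truncation~$\X_{\mathrm{cl}}$ is a linear moduli stack.

We will use that the cotangent complex of the derived stack $\Map(\B T, \X)$ is the weight zero part of the pullback of~$\mathbb{L}_\X$; see \cite[Lemma~1.2.2]{HL} and \cite[Theorem~5.2.4]{BHIK}. In particular, this mapping stack is smooth when~$\X$ is, so every smooth linear moduli stack is also a derived one.
\end{para}

\begin{para}[Two examples without a category]
The stack $\coprod_n \B(\Gm^n \rtimes S_n)$ parametrizes finite étale covers equipped with a line bundle. Let~$\oplus$ be the disjoint union, and let~$\sigma$ scale the line bundle. A $\Gm$-action on such a pair is trivial on the cover, and splits the cover according to the weight of the line bundle. This is therefore a smooth linear moduli stack, with disconnected stabilizers.

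In characteristic~$p$, connectedness is not enough. Let~$G_n$ be the smooth connected group of invertible $n \times n$ matrices over Witt vectors of length two, with~$\sigma$ given by Teichmüller scalars. Centralizers of cocharacters of~$G_n$ are block diagonal, so $\coprod_n \B G_n$ satisfies the axioms. The adjoint representation has weights which are~$p$ times a root, and this cannot happen in a category linear over the base field.
\end{para}

\subsection{Roots}

\begin{para}
\label{para-E}
We show that connectedness forces the weights at a direct sum to be roots of type~$A$. For $z = z_1 \oplus \cdots \oplus z_n$, let $T = \Gm^n$ act on~$z$ through the~$\sigma_{z_i}$, and let $\chi_1, \dotsc, \chi_n$ be its coordinate characters. By a \emph{root}, we mean a character $\chi_i - \chi_j$ with $i \neq j$.

For $z \in \X(K)$, let $E(z)$ denote one of the following finite-dimensional representations of $\Aut(z)$: the Lie algebra of $\Aut(z)$, the tangent space of~$\X$ at~$z$, or, if~$\X$ is a derived linear moduli stack, the dual of $\mathrm{H}^i(z^* \mathbb{L}_\X)$ for a fixed~$i$. Differentiating~\eqref{eq-grad} shows that if a torus~$S$ acts on~$z$, with decomposition $z = \bigoplus z_\chi$, then~$\oplus$ induces an isomorphism
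\begin{equation}
\label{eq-fixed}
\bigoplus_\chi E(z_\chi) \simeq E(z)^S \ .
\end{equation}
\end{para}

\begin{lemma}
\label{lem-roots}
Suppose that~$\X$ has connected stabilizers. Then every non-zero weight of\/~$T$ on $E(z_1 \oplus \cdots \oplus z_n)$ is a root.
\end{lemma}

\begin{proof}
Let $\chi \neq 0$ be a weight, and let~$S$ be the neutral component of $\ker \chi$. Then $E(z)^S \neq E(z)^T$, so by~\eqref{eq-fixed}, two of the~$\chi_i$ agree on~$S$. Hence $\chi = k(\chi_i - \chi_j)$ for some $i \neq j$ and $k \geq 1$. Moreover, \eqref{eq-fixed} shows that a weight of this form occurs in $E(z)$ if and only if it occurs in $E(z_i \oplus z_j)$. It remains to show that $k = 1$.

For $x \neq 0$, the homomorphism~$\sigma_x$ is injective. Otherwise, $\sigma_x = \tau^m$ for a cocharacter~$\tau$ and some $m \geq 2$, and applying~(G) to~$\tau$ shows that the graded object $(x, \sigma_x)$ has no part of weight~$1$. By~(G), a maximal torus of $\Aut(z_i)$ therefore decomposes~$z_i$ into non-zero summands whose automorphism groups have rank one. It suffices to prove the lemma for this finer decomposition, so we assume that each $\Aut(z_i)$ has rank one.

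Consider $z' = z_i \oplus z_i \oplus z_j$ and $G = \Aut(z')$. The torus $\Gm^3 \subset G$ is maximal, since its centralizer $\Aut(z_i)^2 \times \Aut(z_j)$ has rank three. The symmetry of the first two summands normalizes this torus, and acts on it as a reflection. As~$G$ is connected, this reflection lies in the Weyl group of a Levi subgroup of~$G$ containing~$\Gm^3$. Every reflection in a Weyl group is the reflection in an element~$\alpha$ of the root system. Thus $\alpha = m(\chi_1 - \chi_2)$ and $\alpha^\vee = m'(1,-1,0)$ for integers with $mm' = 1$, and we may take $m = m' = 1$.

The weight $k(\chi_1 - \chi_3)$ occurs in $E(z')$ and pairs positively with~$\alpha^\vee$. By the representation theory of~$\mathfrak{sl}_2$, the character
\[
k(\chi_1 - \chi_3) - \alpha = (k-1)\chi_1 + \chi_2 - k\chi_3
\]
also occurs. By the first paragraph it is a multiple of a root, so $k = 1$.
\end{proof}

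\section{The linearity theorem}

\subsection{Stacks of linear categories}

\begin{para}
In this section, all algebras are discrete. By a \emph{stack of linear categories}, we mean a stack~$\cC$ of additive, idempotent complete, $R$-linear categories $\cC(R)$, such that for $x, y \in \cC(R)$, there is a finitely presented $R$-module $\cH(x,y)$ with
\[
\Hom(x_{R'}, y_{R'}) \simeq \Hom_R(\cH(x,y), R')
\]
as $R'$-modules, naturally in the $R$-algebra~$R'$. This is a variant of the notion used in~\cite{BR}.
\end{para}

\begin{theorem}
\label{thm-linearity}
For a linear moduli stack~$\X$, the following are equivalent:
\begin{enumerate}
\item $\X$ has connected stabilizers.
\item $\X$ is the underlying stack of groupoids of a stack of linear categories~$\cC$, with~$\oplus$ the direct sum and~$\sigma$ the scalar multiplication.
\end{enumerate}
In this case, $\cC$ is unique. Every morphism between two such stacks which is compatible with~$\oplus$ and~$\sigma$ extends uniquely to a linear functor.
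\end{theorem}

The proof will be completed in \S\ref{proof-linearity}. Until then, we assume that~$\X$ has connected stabilizers. Since~$\X$ is locally of finite type and all our constructions commute with base change, we also assume that~$R$ is finitely generated.

\subsection{Root subgroups}

\begin{para}[Attractors]
\label{para-attractor}
Let $z = x_1 \oplus \cdots \oplus x_n \in \X(R)$. A cocharacter~$\lambda$ of $T = \Gm^n$ acts on the group algebraic space $\Aut(z)$ by conjugation. Let~$U_\lambda$ be the functor of $\Gm$-equivariant maps $\mathbb{A}^1 \to \Aut(z)$ sending~$0$ to the identity. Since $\Aut(z)$ is separated, evaluation at~$1$ makes~$U_\lambda$ a subgroup.

For a $\Gm$-action on an algebraic space of finite type, the attractor is affine and of finite type over the fixed locus \cite[Theorem~1.4.2]{Dr}. Hence~$U_\lambda$ is affine and of finite type over~$R$. Its coordinate ring is non-negatively graded, with~$R$ in degree zero, so it is generated by lifts of generators of the conormal module of the unit section. The fibre of this module at a $K$-point is dual to the $\lambda$-positive part of the Lie algebra. By Lemma~\ref{lem-roots} and Nakayama's lemma, we obtain:
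\begin{itemize}
\item[(U)] The $R$-algebra $\mathcal{O}(U_\lambda)$ is generated by $T$-eigenfunctions which vanish at the identity and have weights~$-\alpha$, for roots~$\alpha$ with $\langle \alpha, \lambda \rangle > 0$.
\end{itemize}
\end{para}

\begin{para}[Morphisms]
Define $\Hom(x,y)$ to be the group~$U_\lambda$ for $z = x \oplus y$ and $\lambda(t) = 1 \oplus \sigma_y(t)$. By~(U), its coordinate ring~$B$ is generated by the degree one part $\cH = \cH(x,y)$, whose elements are primitive for degree reasons. The surjection $\mathrm{Sym}\, \cH \to B$ is injective. Indeed, following it by the iterated coproduct gives the symmetrization map $\mathrm{Sym}^m \cH \to \cH^{\otimes m}$, which is split injective in characteristic zero. Therefore
\[
\Hom(x,y) = \Spec \mathrm{Sym}\, \cH(x,y) \ .
\]
In particular, it is a functor of modules, and $\sigma_y(t)$ acts on it as multiplication by~$t$.

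Isomorphisms $g \colon y \simeq y'$ and $h \colon x' \simeq x$ act by transport of structure, which we write as $f \mapsto g \cdot f \cdot h$. For $z = \bigoplus x_i$ and $f \in \Hom(x_j, x_i)$ with $i \neq j$, we write $u_{ij}(f) \in \Aut(z)$ for the extension of~$f$ by the identity of the other summands. These elements form a subgroup~$U_{ij}$, attached to the root $\chi_i - \chi_j$.
\end{para}

\begin{lemma}
\label{lem-steinberg}
There are bilinear composition maps $(f', f) \mapsto f'f$, compatible with base change and with transport of structure, with the following properties:
\begin{enumerate}
\item $[u_{ij}(f'), u_{jk}(f)] = u_{ik}(f'f)$ for distinct $i,j,k$, and $U_{ij}$ commutes with~$U_{kl}$ if $j \neq k$ and $i \neq l$.
\item Composition is associative.
\item $\Hom(\bigoplus x_j, \bigoplus y_i) = \prod_{i,j} \Hom(x_j, y_i)$, and composition is matrix multiplication.
\item For any object~$v$, the automorphism $u_{ij}(f)$ acts on $\Hom(v, \bigoplus x_k)$ and on $\Hom(\bigoplus x_k, v)$ as the elementary matrix with $(i,j)$-entry~$f$.
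\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha \neq \pm\beta$ be roots, with subgroups $U_\alpha, U_\beta$, and choose~$\lambda$ positive on both. The commutator map $c \colon U_\alpha \times U_\beta \to U_\lambda$ is $T$-equivariant and trivial on both axes. So if~$\varphi$ is a generator as in~(U), of weight~$-\gamma$, then $c^*\varphi$ is a sum of terms of bidegree $(a,b)$ with $a, b \geq 1$ and $a\alpha + b\beta = \gamma$. In type~$A$, this forces $a = b = 1$.

Thus~$c$ is trivial if $\alpha + \beta$ is not a root. Otherwise, $c$ factors through the fixed locus of $\ker(\alpha + \beta)$ in~$U_\lambda$, which is $U_{\alpha+\beta}$ by~(G), and~$c$ is bilinear. Applied to a sum of three objects, this defines composition and proves~(i).

For~(ii), conjugate the relation $[u_{32}(f'), u_{21}(f)] = u_{31}(f'f)$ by $u_{43}(f'')$. By~(i), this gives
\[
[u_{42}(f''f')\, u_{32}(f'), \ u_{21}(f)] = u_{41}(f''(f'f))\, u_{31}(f'f) \ .
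\]
By the identity $[db,a] = d[b,a]d^{-1}[d,a]$, the left-hand side equals $u_{31}(f'f)\, u_{41}((f''f')f)$. Since~$U_{31}$ and~$U_{41}$ commute, we obtain~(ii).

For~(iii), decompose $\cH(\bigoplus x_j, \bigoplus y_i)$ under the torus scaling all the summands. By~(U), there is one weight for each pair $(i,j)$. The corresponding factor is the fixed locus of the kernel of that root, which is $\Hom(x_j, y_i)$ by~(G). The rest of~(iii), and~(iv), now follow from~(i).
\end{proof}

\subsection{Identity morphisms}

\begin{para}[Unital objects]
We obtain the identity of~$x$ by factorizing the symmetry $s \in \Aut(x \oplus x)$. Call $x \in \X(R)$ \emph{unital} if
\begin{equation}
\label{eq-unital}
s = u_{12}(a)\, u_{21}(b)\, u_{12}(c)\, (l_1 \oplus l_2)
\end{equation}
for some $a, b, c \in \Hom(x,x)$ and $l_1, l_2 \in \Aut(x)$ defined over~$R$. That is, $s \in U_{12} U_{21} U_{12} L$, where $L = \Aut(x)^2$. This property is preserved by base change.
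\end{para}

\begin{lemma}
\label{lem-identity}
If~\eqref{eq-unital} holds, then $1_x = b \cdot l_1$ is a two-sided identity for composition. If all objects of $\X(R)$ are unital, then $g \mapsto [g] = g \cdot 1_x$ identifies $\X(R)$ with the groupoid of isomorphisms in the resulting category.
\end{lemma}

\begin{proof}
Apply~\eqref{eq-unital} to the column $(f,0) \in \Hom(v, x \oplus x)$, and to the row $(0,f') \in \Hom(x \oplus x, v)$. By Lemma~\ref{lem-steinberg}~(iv), we obtain $(b \cdot l_1) f = f$ and $f' (b \cdot l_1) = f'$.

Now suppose that all objects are unital. Since composition is compatible with transport of structure, we have $g \cdot f = [g] f$ and $f' \cdot g = f' [g]$. In particular, $g \mapsto [g]$ is a functor, and $[\sigma(t)] = t$.

Suppose that $g \in \Aut(x)$ has $[g] = 1_x$. Then $g' = l_1 g l_1^{-1}$ also has $[g'] = 1_x$, so $g' \oplus 1$ commutes with~$U_{12}$ and~$U_{21}$. By~\eqref{eq-unital},
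\[
1 \oplus g = s (g \oplus 1) s^{-1} = g' \oplus 1 \ ,
\]
and $g = 1$ by~(G). The functor is therefore faithful, and the same argument applies after any base change.

Finally, let $f \colon x \to y$ be invertible, and put $n = u_{12}(-f^{-1})\, u_{21}(f)\, u_{12}(-f^{-1}) \in \Aut(x \oplus y)$. Then
$[n] = \bigl(\begin{smallmatrix} 0 & -f^{-1} \\ f & 0 \end{smallmatrix}\bigr)$.
By faithfulness over $R[t^{\pm 1}]$, the element~$n$ conjugates $\sigma(t) \oplus 1$ to $1 \oplus \sigma(t)$. By~(G), its composite with the symmetry $x \oplus y \simeq y \oplus x$ has the form $g \oplus g'$ with $g \colon x \simeq y$, and then $[g] = f$.
\end{proof}

\begin{proposition}
\label{prop-unital}
Every object of $\X(R)$ is unital.
\end{proposition}

\begin{proof}
Put $w = s \circ (1 \oplus \sigma(-1))$. Whenever the proposition is known over~$R$, Lemma~\ref{lem-identity} allows us to compute with matrices, and shows that $a = 1_x$ satisfies
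\begin{equation}
\label{eq-weyl}
u_{12}(-a)\, u_{21}(a)\, u_{12}(-a) = w \ .
\end{equation}

\emph{Step 1: $R = K$.} The group $\Aut(x \oplus x)$ is smooth and connected, so $\Omega = U_{21} U_{12} L$ is open and dense in it \cite[Proposition~2.1.8]{CGP}. Hence~$\Omega$ meets $s\Omega = U_{12}\, s\, U_{12} L$. As $U_{12} L$ is a subgroup, this gives $s \in U_{12} U_{21} U_{12} L$.

\emph{Step 2: local Artinian algebras.} By induction on the length, consider a surjection $R' \to R$ of such algebras with kernel $I \simeq K$, and assume the proposition over~$R$. Let $x' \in \X(R')$, with restrictions~$x$ to~$R$ and~$x_0$ to~$K$.

Let~$V$ be the tangent space of~$\X$ at $x_0 \oplus x_0$. Isomorphism classes of lifts of $x \oplus x$ to~$R'$ form a $V$-torsor, on which $\Aut(x \oplus x)(R)$ acts. The lift $x' \oplus x'$ gives a cocycle
\[
o \colon \Aut(x \oplus x)(R) \longrightarrow V \ , \qquad o(gh) = o(g) + g \cdot o(h) \ ,
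\]
which vanishes exactly on the automorphisms that lift to $x' \oplus x'$. We restrict it to the scalar matrices $\GL(2,K)$. It vanishes on~$s$ and on diagonal matrices.

By Lemma~\ref{lem-roots}, we have $V = V_{-1} \oplus V_0 \oplus V_1$, where~$V_k$ has weight $k(\chi_2 - \chi_1)$. Write $u = u_{21}(1)$ and $v = o(u)$. The operator $u - 1$ raises the index~$k$. Since~$u^2$ is the conjugate of~$u$ by $\mathrm{diag}(1,2)$, we have
\[
\mathrm{diag}(1,2) \cdot v = v + u \cdot v \ .
\]
If~$v_k$ is the lowest non-zero component of~$v$, this gives $2^k v_k = 2 v_k$. Hence $v \in V_1$. Conjugating by monomial matrices gives $o(u_{12}(\pm 1)) = \pm s v \in V_{-1}$. Now apply~$o$ to the relation $u_{12}(-1)\, u = w\, u_{12}(1)$:
\[
-s v + u_{12}(-1) \cdot v = w s \cdot v = -v \ ,
\]
where we used $ws = \mathrm{diag}(-1,1)$. Comparing components in~$V_1$ gives $v = -v$, so $v = 0$.

We need a lift of~$u$ inside~$U_{21}$. Regard~$u$ as the $\Gm$-equivariant automorphism $u_{21}(t)$ of $x \oplus x$ over $R[t]$. Since~$\Gm$ is linearly reductive, the obstruction to lifting it equivariantly to $R'[t]$ lies in $(V \otimes K[t])^{\Gm}$. This space injects into~$V$ by evaluation at $t = 1$, where the obstruction is $v = 0$. So an equivariant lift exists. Dividing it by its value at $t = 0$, we obtain $b \in \Hom(x', x')$ lifting~$1_x$.

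By~\eqref{eq-weyl} over~$R$, we have $u_{12}(b)\, w\, u_{12}(b) = u_{21}(b)\, \xi$ for some $\xi \in \Lie \Aut(x_0 \oplus x_0) \otimes I$. Decomposing~$\xi$ into its three weight components shows that $\xi \in U_{21} U_{12} L$. Hence~$w$, and with it~$s$, lies in $U_{12} U_{21} U_{12} L$.

\emph{Step 3: the general case.} Equation~\eqref{eq-weyl} defines a closed subscheme $Z \subset \Hom(x,x)$. By Lemma~\ref{lem-identity}, any solution over any $R$-algebra is a two-sided identity, and so is unique. Thus $Z \to \Spec R$ is a monomorphism of finite type. By Step~2, it is bijective on points with values in finite local $K$-algebras. It is therefore étale and surjective, hence an isomorphism. Its section exhibits~$x$ as unital.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thm-linearity}]
\label{proof-linearity}
Assume~(i). The results above give additive $R$-linear categories $\cC(R)$, with underlying groupoids $\X(R)$, direct sum~$\oplus$, and scalars~$\sigma$. They form a stack, since the morphisms are representable and descent data involve only isomorphisms. An idempotent~$p$ of~$x$ defines an action $t \mapsto 1 - p + tp$ of~$\Gm$ on~$x$, and the decomposition given by~(G) splits~$p$. This proves~(ii).

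Conversely, assume~(ii). Each stabilizer is open in a vector space, hence connected. Also, the attractor of $1 \oplus \sigma$ in $\Aut(x \oplus y)$ consists of the matrices $\bigl(\begin{smallmatrix} 1 & 0 \\ f & 1 \end{smallmatrix}\bigr)$, and their commutators compute composition. So~$\cC$ agrees with the stack constructed above.

A morphism compatible with~$\oplus$ and~$\sigma$ preserves attractors with their scaling actions, commutators, and equation~\eqref{eq-weyl}, so it extends to a linear functor. Any extension is determined by its effect on the matrices just described.
\qed
\end{para}

\section{Additive sheaves}
\label{sec-additive}

\subsection{The cotangent complex at a direct sum}

\begin{para}
For the rest of the paper, $\X$ is a derived linear moduli stack with connected stabilizers, and~$\cC$ is the stack of linear categories attached to~$\X_{\mathrm{cl}}$. Tensor products are derived unless stated otherwise.

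For an algebra~$A$ and $z \in \X(A)$, put $\omega_z = z^* \mathbb{L}_\X [1]$. This is a connective, almost perfect $A$-module. It corepresents \emph{infinitesimal automorphisms}: for a connective $A$-module~$N$,
\[
\Map_A(\omega_z, N) \simeq \mathrm{fib} \bigl( \Aut(z_{A \oplus N}) \to \Aut(z) \bigr) \ .
\]
For $x_1, x_2 \in \X(A)$, define
\[
Q(x_1, x_2) = (\omega_{x_1 \oplus x_2})_{\chi_1 - \chi_2}
\]
to be the indicated weight space. If~$A$ is discrete, then $\pi_0 Q(x_1,x_2) \simeq \cH(x_1,x_2)$, where a morphism~$f$ corresponds to the infinitesimal automorphism $u_{21}(\epsilon f)$.
\end{para}

\begin{lemma}
\label{lem-omega}
For $z = x_1 \oplus \cdots \oplus x_n$, the weight decomposition of~$\omega_z$ is
\[
\omega_z \simeq \bigoplus_i \omega_{x_i} \oplus \bigoplus_{i \neq j} Q(x_i, x_j) \ ,
\]
where the projections are induced by the codifferentials of\/~$\oplus$.
\end{lemma}

\begin{proof}
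By~\eqref{eq-grad} and the formula for the cotangent complex of the stack of graded points, for each subtorus $S \subset T$, with decomposition $z = \bigoplus z_\chi$, the codifferential identifies $\omega_z^S$ with $\bigoplus \omega_{z_\chi}$. Taking~$S$ to be~$T$, or the kernel of a root, gives the displayed summands. Any other weight space is pulled back from an almost perfect complex on~$\X^n$. Its fibres at $K$-points vanish by Lemma~\ref{lem-roots}, so it is zero.
\end{proof}

The commutative monoid structure and the $\B\Gm$-action give a coherent action of the group $\Gamma = \Gm^2 \rtimes S_2$ of monomial matrices on $x \oplus x$.

\begin{lemma}
\label{lem-gl2}
For any algebra~$R$ and $x \in \X(R)$, the action of\/~$\Gamma$ on $x \oplus x$ extends to an action of\/ $\GL(2)$, which over $\pi_0 R$ is the action by scalar matrices. As a representation,
\begin{equation}
\label{eq-isotypic}
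\omega_{x \oplus x} \simeq P \oplus (\mathfrak{sl}_2 \otimes P')
\end{equation}
for $R$-modules $P, P'$ with trivial action.
\end{lemma}

\begin{proof}
For any extension of the action, \eqref{eq-isotypic} holds, because by Lemma~\ref{lem-omega} the only weights are~$0$ and $\pm(\chi_1 - \chi_2)$.

Over $\pi_0 R$, the action exists by Theorem~\ref{thm-linearity}. Suppose that we have extended it to a map $\B\GL(2) \times \Spec \tau_{\leq k-1} R \to \X$. Lifts of this map to $\tau_{\leq k} R$ are nullhomotopies of a point of the space of $\GL(2)$-equivariant maps $\omega_{x \oplus x} \to (\pi_k R)[k+2]$, and similarly for~$\Gamma$. Restriction from $\GL(2)$ to~$\Gamma$ is an equivalence on these spaces, by~\eqref{eq-isotypic} and since $\mathfrak{sl}_2^\Gamma = 0$. So the given lift for~$\Gamma$ extends uniquely to $\GL(2)$. We conclude by passing to the limit, as derived algebraic stacks are nilcomplete.
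\end{proof}

\begin{para}[The identity]
Write $x_1, x_2$ for the two copies of~$x$. Let $e \in \mathfrak{gl}_2$ be the elementary matrix sending the first basis vector to the second, so that~$e$ has weight $\chi_2 - \chi_1$. By Lemma~\ref{lem-gl2}, it defines an infinitesimal automorphism $e \colon \omega_{x_1 \oplus x_2} \to R$. By equivariance, this is the projection to $Q(x_1,x_2)$ followed by a map
\[
1_x \colon Q(x,x) \longrightarrow R \ .
\]
For discrete~$R$, this is the identity morphism of~$x$ in $\cC(R)$.
\end{para}

\subsection{Atiyah classes}

\begin{para}
\label{para-atiyah}
We recall the Atiyah class in the form that we need; compare \cite{Kap,Hen}. Let~$\mathcal{Y}$ be a derived algebraic stack over~$A$, with a quasi-coherent complex~$G$ and an $A$-point~$z$, and define~$\omega_z$ using $\mathbb{L}_{\mathcal{Y}/A}$. An infinitesimal automorphism $\xi \colon \omega_z \to N$ acts on $(A \oplus N) \otimes G_z$, as the identity plus a map
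\[
\xi_* \colon G_z \longrightarrow N \otimes G_z \ .
\]
The universal case $\xi = \mathrm{id}$ is the \emph{Atiyah class} $G_z \to \omega_z \otimes G_z$.

As it is defined by a universal property, the Atiyah class commutes with base change in~$A$, and is a natural transformation of contravariant functors of the triple $(\mathcal{Y}, z, G)$. Here, a morphism to $(\mathcal{Y}', z', G')$ is a pointed map $f \colon \mathcal{Y} \to \mathcal{Y}'$ together with a map $f^* G' \to G$. In particular, if a group acts on~$z$ and~$\xi$ comes from its Lie algebra, then~$\xi_*$ is the Lie algebra action on~$G_z$.
\end{para}

\begin{lemma}
\label{lem-skew}
Let $\xi \colon \omega_z \to N$ and $\zeta \colon \omega_z \to A$, with~$N$ connective, and let them act on~$\omega_z$ itself. Then we have a homotopy of maps $\omega_z \to N$,
\[
(\mathrm{id}_N \otimes \zeta) \circ \xi_* \simeq -\, \xi \circ \zeta_* \ .
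\]
\end{lemma}

\begin{proof}
Regard~$\xi$ and~$\zeta$ as automorphisms of~$z$ over $A' = (A \oplus N)[\epsilon]$, where $\epsilon^2 = 0$. The group $\pi_0 \Aut(z_{A'})$ is a semidirect product of $\pi_0 \Aut(z_{A \oplus N})$ with $\pi_0 \Map_A(\omega_z, \epsilon A \oplus \epsilon N)$, and conjugation on the latter is dual to the action on~$\omega_z$. Hence $[\xi, \zeta]$ is the element $-(\mathrm{id} \otimes \zeta) \circ \xi_*$ of the subgroup $\pi_0 \Map_A(\omega_z, \epsilon N)$. Viewing~$A'$ as an extension of $A[\epsilon]$ instead, we find that $[\zeta, \xi]$ is the element $-\xi \circ \zeta_*$ of the same subgroup. The two commutators are inverse to each other.
\end{proof}

\subsection{The category of additive sheaves}

\begin{para}[Split inclusions]
For an algebra~$A$, let $\B\X(A)$ be the $\infty$-category with one object and endomorphism monoid $(\X(A), \oplus)$, and let $\cS(A)$ be the coslice category under that object. Its objects are the points $y \in \X(A)$, and a morphism $y \to y'$ is a point~$v$ with an isomorphism $v \oplus y \simeq y'$. It is symmetric monoidal under~$\oplus$, with initial object~$0$, so there are natural morphisms $y \to y \oplus y' \leftarrow y'$.
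\end{para}

\begin{para}[Additive sheaves]
\label{para-additive}
Let~$R$ be an algebra. Consider families of functors
\[
F \colon \cS(A)^{\mathrm{op}} \longrightarrow \Mod_A \ ,
\]
natural in the $R$-algebra~$A$ with respect to base change. Restricting to isomorphisms, with~$g$ acting by $F(g^{-1})$, such a family gives a quasi-coherent complex on~$\X_R$. We call~$F$ an \emph{additive sheaf} if for all $y, y'$:
\begin{enumerate}
\item The map $F(y \oplus y') \to F(y) \oplus F(y')$ is an equivalence.
\item The action of~$\sigma_y$ on $F(y)$ has pure weight~$-1$.
\end{enumerate}
Write~$\cD_R$ for the $\infty$-category of additive sheaves over~$R$, and $\cD = \cD_K$. As the functor~$\X$ is accessible, $\cD_R$ is a small limit of presentable stable categories along functors preserving colimits. It is therefore presentable and stable, and its colimits are computed pointwise.

The restriction $\cD \to \cD_R$ has a right adjoint~$\rho$, given by $(\rho F)(y) = F(y_{A \otimes R})$ for $y \in \X(A)$. This functor preserves colimits, and the resulting monad is $R \otimes (-)$. It is conservative, since $F(y) \simeq (\rho F)(y) \otimes_{A \otimes R} A$ when~$A$ is an $R$-algebra. By the Barr--Beck theorem \cite[\S4.7.3]{HA}, $\cD_R$ is the category of $R$-modules in~$\cD$.
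\end{para}

\begin{para}[The sheaf of a point]
\label{para-Qx}
The monoid $\X(A)$ acts on the stack~$\X_A$ by the translations $\tau_v = v \oplus (-)$. This is a functor from $\B\X(A)$ to stacks over~$A$. An additive sheaf~$F$ lifts it to a functor to stacks equipped with a complex, through the maps $\tau_v^* F \to F$. Given $x \in \X(R)$, we pass to coslice categories, and obtain a functor
\begin{equation}
\label{eq-triples}
y \longmapsto (\X_A, \ y \oplus x, \ F)
\end{equation}
from $\cS(A)$ to the triples of \S\ref{para-atiyah}, naturally in~$A$, $x$ and~$F$. Consequently, $\omega_{y \oplus x}$ and $F(y \oplus x)$ are functors of $y \in \cS(A)^{\mathrm{op}}$, and the Atiyah class
\begin{equation}
\label{eq-at}
F(y \oplus x) \longrightarrow \omega_{y \oplus x} \otimes F(y \oplus x)
\end{equation}
is a natural transformation. We perform this construction over $\B\Gm \times \Spec A$, with~$\Gm$ acting on~$x$ through~$\sigma_x$ and trivially on~$y$, so that all these functors are graded.

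The weight~$1$ part of $\omega_{y \oplus x}$ defines a functor
\[
Q_x \colon y \longmapsto Q(x,y) \ .
\]
It is an additive sheaf, by Lemma~\ref{lem-omega} applied to $x \oplus y \oplus y'$. Next, the natural morphisms $y \to y \oplus x \leftarrow x$ identify the weight~$0$ part of $F(y \oplus x)$ with $F(y)$, and the weight~$-1$ part with $A \otimes_R F(x)$. The component of~\eqref{eq-at} from weight~$0$ to weights $(1,-1)$ is therefore a morphism in~$\cD_R$,
\[
\eta_F \colon F \longrightarrow Q_x \otimes_R F(x) \ ,
\]
which is natural in~$F$ and compatible with tensoring~$F$ by $R$-modules.
\end{para}

The following result plays the role of the Yoneda lemma.

\begin{proposition}
\label{prop-yoneda}
For $x \in \X(R)$, $F \in \cD_R$ and $N \in \Mod_R$, evaluating at~$x$ and composing with~$1_x$ gives an equivalence
\[
\Map_{\cD_R}(F, \ Q_x \otimes_R N) \simeq \Map_R(F(x), \ N) \ .
\]
\end{proposition}

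\begin{proof}
We claim that the two composites
\begin{align*}
\theta_F &\colon F(x) \xrightarrow{\ \eta\ } Q(x,x) \otimes F(x) \xrightarrow{\ 1_x \otimes \mathrm{id}\ } F(x) \ , \\
\theta' &\colon Q_x \xrightarrow{\ \eta\ } Q_x \otimes Q(x,x) \xrightarrow{\ \mathrm{id} \otimes 1_x\ } Q_x
\end{align*}
are equivalences. This implies the proposition. Indeed, let~$\beta$ be the map in the statement, and put $\alpha(\varphi) = (\mathrm{id} \otimes \varphi) \circ \eta_F$. By naturality of~$\eta$, we have $\beta\alpha(\varphi) \simeq \varphi \circ \theta_F$ and $\alpha\beta(\psi) \simeq (\theta' \otimes \mathrm{id}_N) \circ \psi$. So~$\beta$ is bijective on~$\pi_0$ for all~$N$, and shifting~$N$ gives the result.

By construction, $\theta_F$ is the component $F(x_2) \to F(x_1)$ of the action of~$e$ on $F(x_1 \oplus x_2)$. This is a representation of $\GL(2)$ whose only weights are $-\chi_1$ and $-\chi_2$. It is thus the dual standard representation tensored with an $R$-module, and~$e$ maps the second weight space isomorphically to the first.

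To compute~$\theta'$ at a point~$y$, put $z = x_1 \oplus x_2 \oplus y$. We use the copy~$x_1$ to define the source sheaf~$Q_x$, and the copy~$x_2$ in the construction of~$\eta$. The first map in~$\theta'$ then reads
\[
Q(x_1, y) \longrightarrow Q(x_2, y) \otimes Q(x_1, x_2) \ .
\]
The complex~$Q_{x_1}$ is a summand of the pullback of $\mathbb{L}_\X[1]$ along $(-) \oplus x_1$. By naturality of the Atiyah class, the displayed map is a component of the action~$\xi_*$ on~$\omega_z$, where $\xi \colon \omega_z \to Q(x_2,y)$ is the projection. Hence~$\theta'$ is the restriction to $Q(x_1,y)$ of
\[
(\mathrm{id} \otimes e) \circ \xi_* \simeq -\, \xi \circ e_* \ ,
\]
using Lemma~\ref{lem-skew}. Now $Q(x_1,y) \oplus Q(x_2,y)$ is the part of~$\omega_z$ of weight~$-1$ for~$\sigma_y$, so it is a representation of $\GL(2)$. Its only weights are~$\chi_1$ and~$\chi_2$, so~$e$ maps the first summand isomorphically to the second.
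\end{proof}

\section{Main results}

\subsection{The reconstruction theorem}

\begin{para}
In this section, we show that~$\X$ is a moduli stack of objects in~$\cD$. Let~$\cM_\cD$ be the functor sending an algebra~$R$ to the $\infty$-groupoid of $R$-modules in~$\cD$. By \S\S\ref{para-additive}--\ref{para-Qx}, there is a morphism
\[
\Phi \colon \X \longrightarrow \cM_\cD \ , \qquad x \longmapsto Q_x \ .
\]
\end{para}

\begin{theorem}
\label{thm-reconstruction}
Let~$\X$ be a derived linear moduli stack with connected stabilizers. Then~$\Phi$ is a formally étale monomorphism. That is:
\begin{enumerate}
\item For every square-zero extension $R' \to R$ by a connective module, we have
\[
\X(R') \simeq \X(R) \times_{\cM_\cD(R)} \cM_\cD(R') \ .
\]
\item For every algebra~$R$, the map $\X(R) \to \cM_\cD(R)$ is fully faithful.
\end{enumerate}
Moreover, for $x, y \in \X(R)$, we have
\[
\RHom(Q_x, Q_y) \simeq Q(x,y)^\vee \ , \qquad (x^* \mathbb{L}_\X)^\vee \simeq \RHom(Q_x, Q_x)[1] \ .
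\]
\end{theorem}

\begin{proof}
The formula for $\RHom(Q_x,Q_y)$ is a case of Proposition~\ref{prop-yoneda}.

\emph{Step 1: infinitesimal automorphisms.} For a connective $R$-module~$N$, the automorphisms of $Q_x \otimes (R \oplus N)$ lifting the identity of~$Q_x$ form the space $\Map(Q_x, Q_x \otimes N)$. So~$\Phi$ induces a map
\begin{equation}
\label{eq-dphi}
\Map_R(\omega_x, N) \longrightarrow \Map_{\cD_R}(Q_x, Q_x \otimes N) \simeq \Map_R(Q(x,x), N) \ .
\end{equation}
This is natural in~$N$, so it comes from a map $\delta \colon Q(x,x) \to \omega_x$. We show that~$\delta$ is an equivalence, which also gives the last formula of the theorem.

An automorphism~$g$ of~$x$ acts on $Q_x(y) \subset \omega_{x \oplus y}$ through $g \oplus 1$. Hence~$\delta$ is the restriction to $Q(x_1,x_2)$ of $(\mathrm{id} \otimes e) \circ \xi_*$, where $\xi \colon \omega_{x_1 \oplus x_2} \to \omega_{x_1}$ is the projection. By Lemma~\ref{lem-skew}, this equals $-\xi \circ e_*$. By~\eqref{eq-isotypic}, the map~$e_*$ sends $Q(x_1,x_2)$ isomorphically to the weight zero part of $\mathfrak{sl}_2 \otimes P'$. That part is the $(-1)$-eigenspace of the symmetry~$s$ on the weight zero space $\omega_{x_1} \oplus \omega_{x_2}$. Since~$s$ exchanges the two summands, $\xi$ maps this eigenspace isomorphically to~$\omega_{x_1}$.

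\emph{Step 2: proof of~(i).} Write $R' = R \times_{R \oplus N[1]} R$. For $\mathcal{Y} = \X$ or~$\cM_\cD$, consider
\begin{equation}
\label{eq-cohesive}
\mathcal{Y}(R') \longrightarrow \mathcal{Y}(R) \times_{\mathcal{Y}(R \oplus N[1])} \mathcal{Y}(R) \ .
\end{equation}
For~$\X$ this is an equivalence, since~$\X$ is algebraic. For~$\cM_\cD$ it is fully faithful, since tensoring an $R'$-module in~$\cD$ with the cartesian square defining~$R'$ gives a cartesian square.

Fix $x \in \X(R)$, and let $D_{\mathcal{Y}}(N)$ be the fibre of $\mathcal{Y}(R \oplus N) \to \mathcal{Y}(R)$ over~$x$ or~$Q_x$. For the trivial extension, \eqref{eq-cohesive} gives maps
\[
D_\X(N) \longrightarrow D_{\cM_\cD}(N) \longrightarrow \Omega D_{\cM_\cD}(N[1]) \ ,
\]
the second of which is fully faithful. Under $D_\X(N) \simeq \Omega D_\X(N[1])$, the composite is~\eqref{eq-dphi} for the module $N[1]$, which is an equivalence. Hence $D_\X(N) \simeq D_{\cM_\cD}(N)$ for every connective~$N$.

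For a general extension, the space of lifts of~$x$ to~$R'$ is a path space in $D_\X(N[1])$. The space of lifts of~$Q_x$ maps fully faithfully to the corresponding path space in $D_{\cM_\cD}(N[1])$. These path spaces are equivalent by the previous paragraph, so the two spaces of lifts are equivalent as well.

\emph{Step 3: proof of~(ii) for discrete~$R$.} By Proposition~\ref{prop-yoneda},
\begin{equation}
\label{eq-hom}
\Map_{\cD_R}(Q_x, Q_{x'}) \simeq \Hom_R(\pi_0 Q(x,x'), R) = \Hom_{\cC(R)}(x,x') \ .
\end{equation}
We check that this respects composition. A map $\psi \colon Q_x \to Q_{x'}$ induces linear maps
\[
\psi^* \colon \Hom(x', y) \longrightarrow \Hom(x,y)
\]
for $y \in \X(R)$, which are natural for isomorphisms and for inclusions of summands. They are then natural for every $f \colon y \to y'$. Indeed, if $i, i'$ are the inclusions of $y, y'$ in $y \oplus y'$, then $i'f = u_{21}(f)\, i - i$, and~$i'$ is a monomorphism. By the usual Yoneda lemma, $\psi^*$ is precomposition with $\psi^*(1_{x'})$, which is the image of~$\psi$ under~\eqref{eq-hom}.

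Thus~\eqref{eq-hom} defines a fully faithful linear functor $\cC(R) \to \cD_R$. It extends~$\Phi$, since $\Phi(g)^*$ is transport of structure along~$g$. By Theorem~\ref{thm-linearity}, this proves~(ii) for~$R$.

\emph{Step 4: proof of~(ii) in general.} For truncated~$R$, the claim follows from Step~3 and~(i), by induction along the Postnikov tower. For general~$R$, we pass to the limit, using that~$\X$ is nilcomplete and that
\[
\Map_{\cD_R}(Q_x, Q_{x'}) \simeq \Map_R(Q(x,x'), R) \simeq \lim_k \Map_R(Q(x,x'), \tau_{\leq k} R) \ . \qedhere
\]
\end{proof}

\begin{para}[Remark]
The theorem translates geometric properties of~$\X$ into homological ones. Let $x, y \in \X(K)$. If~$\X$ is smooth, then $\Ext^i(Q_x,Q_y) = 0$ for $i \geq 2$. If~$\X$ is $n$-shifted symplectic, then the form pairs opposite weight spaces at $x \oplus y$, giving
\[
\Ext^i(Q_x, Q_y) \simeq \Ext^{2-n-i}(Q_y, Q_x)^\vee \ .
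\]
For $n = -1$, this is the duality expected of a $3$-Calabi--Yau category.
\end{para}

\subsection{The abelian category}

\begin{para}[The t-structure]
We now deduce a statement about~$\X_{\mathrm{cl}}$. Call $F \in \cD_R$ \emph{connective} if all its values $F(y)$ are connective. These objects form a presentable subcategory closed under colimits and extensions, so they are the connective part of a t-structure \cite[Proposition~1.4.4.11]{HA}. An object which is $k$-connective for all~$k$ is zero. Let
\[
\cA = \cD^\heartsuit
\]
be the heart, which is a presentable $K$-linear abelian category.

The forgetful functor $\rho \colon \cD_R \to \cD$ is t-exact, since both it and its left adjoint preserve connective objects. As it is also conservative, for discrete~$R$ the heart of~$\cD_R$ is the category~$\cA_R$ of $R$-modules in~$\cA$.

For $E \in \cA_R$ and a discrete $R$-module~$N$, the tensor product in~$\cA_R$ is $\pi_0(E \otimes_R N)$, where~$\pi_0$ refers to this t-structure. As in \cite{AZ} and \cite[\S7]{AHLH}, the object~$E$ is \emph{flat} if this is exact in~$N$. Let $\cM_\cA(R)$ be the groupoid of flat objects of~$\cA_R$, with no finiteness condition imposed.
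\end{para}

\begin{theorem}
\label{thm-abelian}
Let~$\X$ be a derived linear moduli stack with connected stabilizers.
\begin{enumerate}
\item For discrete~$R$, the assignment $x \mapsto Q_x$ is a fully faithful linear functor from $\cC(R)$ to the flat objects of~$\cA_R$. It defines a monomorphism $\X_{\mathrm{cl}} \to \cM_\cA$.
\item This monomorphism is formally étale on noetherian algebras: if $R' \to R$ is a surjection of discrete noetherian algebras with nilpotent kernel, then a flat object of~$\cA_{R'}$ lies in $\X(R')$ whenever its reduction lies in $\X(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let~$N$ be a discrete $R$-module. Then $Q_x \otimes_R N$ is connective. By Proposition~\ref{prop-yoneda}, the space of maps to it from any connective~$F$ is discrete, so it lies in the heart. It follows that~$Q_x$ is flat, and that its base changes in~$\cA$ and in~$\cD$ agree. Full faithfulness is Step~3 of the proof of Theorem~\ref{thm-reconstruction}. This proves~(i).

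For~(ii), let $E \in \cA_{R'}$ be flat. For a finitely generated $R'$-module~$N$, choose an exact sequence $0 \to N' \to R'^{\,m} \to N \to 0$. The long exact sequence and flatness give $\pi_1(E \otimes N) = 0$, and $\pi_{i+1}(E \otimes N) \simeq \pi_i(E \otimes N')$ for $i \geq 1$. By induction on~$i$, the object $E \otimes N$ lies in the heart. In particular, the reduction of~$E$ to~$R$ agrees with its derived reduction, and Theorem~\ref{thm-reconstruction}~(i) applies.
\end{proof}

\section{Applications}
\label{sec-applications}

\subsection{Filtrations}

\begin{para}
We keep the assumptions of Theorem~\ref{thm-abelian}, and regard $\cC(R)$ as a full subcategory of~$\cA_R$. The \emph{stack of filtered points} of~\cite{HL} is $\Filt(\X) = \Map(\Theta, \X)$, where $\Theta = \mathbb{A}^1/\Gm$ and the coordinate~$t$ has weight~$-1$. We show that it parametrizes filtrations in~$\cA$.
\end{para}

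\begin{theorem}
\label{thm-filt}
Let~$R$ be a finitely generated discrete algebra. Then $\Filt(\X)(R)$ is equivalent to the groupoid of objects of~$\cA_R$ with a finite decreasing $\mathbb{Z}$-filtration whose graded pieces lie in $\cC(R)$. Restriction to $0 \in \Theta$ gives the associated graded object, and restriction to $1 \in \Theta$ gives the underlying object.

In particular, $\cC(R)$ is closed under extensions in~$\cA_R$, and so is an exact category.
\end{theorem}

\begin{proof}
A map $\Theta_R \to \cM_\cD$ is a graded $R[t]$-module $E = \bigoplus_n E_n$ in~$\cD$. Its restriction to~$0$ is the sum of the cofibres of $t \colon E_{n+1} \to E_n$, and its restriction to~$1$ is the colimit along these maps. Call~$E$ \emph{admissible} if $E_n = 0$ for $n \gg 0$, and the cofibres lie in $\cC(R)$ and almost all vanish. By descending induction on~$n$, an admissible module has $E_n \in \cA_R$, with~$t$ a monomorphism. So admissible modules are exactly the filtrations in the statement. As~$\Phi$ is a monomorphism, it suffices to show that~$E$ factors through~$\X$ if and only if it is admissible.

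Suppose that $E = \Phi(f)$ for $f \colon \Theta_R \to \X$, and let $\bigoplus x_n$ be the graded point at~$0$. The cofibres are the objects~$Q_{x_n}$. Choose~$n_0$ with $x_n = 0$ for $n > n_0$, so that $t \colon E_{n+1} \to E_n$ is an equivalence in this range. For $y \in \X(A)$, the graded $A[t]$-module $E(y)$ is almost perfect, so each of its homotopy groups vanishes in sufficiently large weights. Hence $E_n = 0$ for $n > n_0$, and~$E$ is admissible.

Conversely, let~$E$ be admissible. Its reduction modulo~$t$ lies in $\X(R)$. By Theorem~\ref{thm-reconstruction}, its reductions modulo~$t^k$ define compatible maps
\[
f_k \colon \Spec(R[t]/t^k)/\Gm \longrightarrow \X_{\mathrm{cl}} \ ,
\]
which all land in one quasi-compact open substack. The category of finitely generated graded $R[t]$-modules is the limit of the corresponding categories for $R[t]/t^k$. Also, maps from a stack of finite type over~$K$ to a noetherian stack with affine stabilizers are the same as right exact tensor functors on coherent sheaves \cite[Theorem~1.1]{HR}. So the~$f_k$ come from a map $f \colon \Theta_R \to \X_{\mathrm{cl}}$.

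Both~$E$ and $\Phi(f)$ vanish in large weights. Each is therefore the limit of its reductions modulo~$t^k$, the tower being eventually constant in every weight. These towers agree, so $E \simeq \Phi(f)$.
\end{proof}

\begin{para}[Hall algebras]
The stacks $\X^+_{\gamma_1, \dotsc, \gamma_n}$ of \cite[\S7.1.6]{BHIK} are components of $\Filt(\X_{\mathrm{cl}})$. By Theorem~\ref{thm-filt}, they parametrize flags of subobjects whose successive quotients have classes $\gamma_1, \dotsc, \gamma_n$. In particular, the correspondence defining the product in the Hall algebras of \cite[Theorem~7.1.11]{BHIK} is the stack of short exact sequences in~$\cC$.
\end{para}

\subsection{\texorpdfstring{$\Theta$}{Theta}-reductive stacks}

\begin{para}
A stack is \emph{$\Theta$-reductive} if, for a point over a discrete valuation ring, every filtration of the generic fibre extends uniquely over the ring. This is a necessary condition for the existence of a good moduli space~\cite{AHLH}. We show that in our setting, it forces the category to have kernels and cokernels.
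\end{para}

\begin{theorem}
\label{thm-theta}
Let~$\X$ be a derived linear moduli stack with connected stabilizers, such that~$\X_{\mathrm{cl}}$ is $\Theta$-reductive. Then $\cC(K)$ is closed under kernels, cokernels and extensions in~$\cA$. In particular, $\X(K)$ is the groupoid of all objects of an abelian category.
\end{theorem}

\begin{proof}
Extensions were treated in Theorem~\ref{thm-filt}. Let $f \colon x \to y$ be a morphism in $\cC(K)$, and consider the morphism $q = (f, -t) \colon x \oplus y \to y$ over $K[t]$. Where~$t$ is invertible, $q$ is split surjective, and its kernel defines a two-step filtration of $x \oplus y$. By $\Theta$-reductivity, this filtration extends over $K[t]_{(t)}$, hence over $R = K[t, 1/h]$ for some~$h$ with $h(0) \neq 0$. By Theorem~\ref{thm-filt}, we obtain an exact sequence in~$\cA_R$,
\[
0 \longrightarrow P \longrightarrow x_R \oplus y_R \longrightarrow P' \longrightarrow 0 \ ,
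\]
with $P, P' \in \cC(R)$, and with $P = \ker q$ after inverting~$t$.

The modules of morphisms in $\cC(R)$ are torsion-free and commute with localization. So~$q$ vanishes on~$P$, and the induced map $q' \colon P' \to y_R$ satisfies $q''q' = t^m$ for some~$q''$ and~$m$. Since~$P'$ is flat, $q'$ is a monomorphism. Hence $P = \ker q$ in~$\cA_R$.

Multiplication by~$t$ on~$y_R$ is a monomorphism with cokernel~$y$. The first projection therefore identifies~$P$ with the kernel of $x_R \to x \to y$. Using the decomposition $R = K \oplus tR$, this kernel is $\ker f \oplus t x_R$. It follows that
\[
P/tP \simeq \ker f \oplus \operatorname{im} f \subset x \oplus y \ , \qquad
P'/tP' \simeq \operatorname{im} f \oplus \operatorname{coker} f \ .
\]
Both objects lie in $\cC(K)$. As $\cC(K)$ is idempotent complete, it contains $\ker f$ and $\operatorname{coker} f$.
\end{proof}

\end{document}
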